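# A Tight Characterization of Instance-Optimal Identity Testing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Given a discrete distribution $q$, how many samples from an unknown $p$ are needed to distinguish $p=q$ from $\mathrm{TV}(p,q)>\alpha$? The known instance-specific upper and lower bounds can differ by an arbitrarily large factor, and closing this gap was posed as an open problem at COLT 2024. We determine the sample complexity up to universal constants for every $q$ and every $\alpha$. For $\alpha\le 1/2$ the answer has a closed form, which combines the $2/3$-norm of the large probabilities with the $3/2$-norm of the small ones. The same proof gives the instance-optimal dependence on the error probability for $\alpha\le0.99$, and the instance-optimal complexity under differential privacy for all distances and error probabilities. The method adapts the clamp-and-couple approach of Canonne, Kamath, McMillan, Smith and Ullman for private simple hypothesis testing.

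## 1. Introduction

Let $q$ be a known distribution on a finite or countable set, and let $q_1$ be its largest probability. Fix $\alpha\in(0,1)$ and $\delta\in(0,1/3]$, and put $L=\ln(1/\delta)$. A *tester* receives i.i.d. samples from $p$. With probability at least $1-\delta$, it must accept if $p=q$ and reject if $\mathrm{TV}(p,q)>\alpha$. We assume that some $p$ has $\mathrm{TV}(p,q)>\alpha$, since otherwise no samples are needed.

Let $n^*(q,\alpha,\delta)$ be the least number of samples of a tester. For $\varepsilon\in(0,1]$, let $n^*_\varepsilon(q,\alpha,\delta)$ be the least number for an $\varepsilon$-differentially private ($\varepsilon$-DP) tester. This means that replacing one sample changes the probability of each output by a factor of at most $e^\varepsilon$. The symbols $\lesssim,\gtrsim,\asymp$ hide only universal constants.

### 1.1 Previous results

Valiant and Valiant [VV] proved that, for two different constants $c>c'$,
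$$\frac1\alpha+\frac{\|q^{-\max}_{-c\alpha}\|_{2/3}}{\alpha^2}\ \lesssim\ n^*(q,\alpha,\tfrac13)\ \lesssim\ \frac1\alpha+\frac{\|q^{-\max}_{-c'\alpha}\|_{2/3}}{\alpha^2}.$$
Here $q^{-\max}_{-\beta}$ is $q$ with its largest entry deleted, and with its smallest entries deleted up to total mass $\beta$. Blais, Canonne and Gur [BCG] gave incomparable bounds in terms of $K_q^{-1}(1-c\alpha)$, where $K_q(t)=\inf_{q'+q''=q}(\|q'\|_1+t\|q''\|_2)$. Their two sides also use different constants $c$.

For a given sample size, the smallest testable distance is known up to a constant factor [VV, BW, CC]. This does not determine $n^*$, because a constant-factor change in $\alpha$ can change $n^*$ by an unbounded factor. Canonne [Can] posed the resulting open problem: find a functional of $q$ and $\alpha$ that tightly characterizes the sample complexity.

The optimal dependence on $\delta$ is known for the *worst* $q$ on $k$ symbols [DGPP]. So is the optimal private complexity at constant $\delta$ [ASZ] (see also [CDK, ADR]). To our knowledge, no tight instance-specific bound was known in either setting.

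### 1.2 New results

Define
$$v_1=\min\{q_1,\ 1-q_1+2\alpha\},\qquad v_i=q_i\quad(i\ne1).$$
Thus $v=q$ unless $q_1>\frac12+\alpha$. Throughout, indices range over the support of $q$. Let
$$\mathcal T=\Big\{t:\ 0\le t_i\le1,\ \sum_i v_it_i\ge\alpha\Big\}.$$
One should think of $t_i$ as the fraction of the mass of symbol $i$ that the alternative removes. With the convention $1/0=\infty$, put
$$\mathrm{cost}_\varepsilon(\lambda,t)=\min\left\{\frac{\lambda^2t^4}{1-t},\ \ \lambda t^2,\ \ \frac{\varepsilon\lambda^2t^2}{(1-t)\max(1,\sqrt\lambda)},\ \ \varepsilon\lambda t\right\},$$
$$F_\varepsilon(n)=\inf_{t\in\mathcal T}\sum_i\mathrm{cost}_\varepsilon(nv_i,t_i).$$
Let $\Psi_\varepsilon(L)$ be the unique real $n>0$ with $F_\varepsilon(n)=L$ (see Section 2). For $\varepsilon=1$, each of the last two terms of the cost is at least one of the first two, so the last two can be dropped.

**Theorem 1 (solution of the open problem).** For every $q$ and $\alpha$, we have $n^*(q,\alpha,\frac13)\asymp\Psi_1(1)$. That is, the sample complexity is of the order of the solution $n$ of
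$$\inf_{t\in\mathcal T}\ \sum_i\min\Big\{\frac{n^2v_i^2t_i^4}{1-t_i},\ nv_it_i^2\Big\}=1.$$
If $\alpha\le\frac12$, then
$$\boxed{\,n^*(q,\alpha,\tfrac13)\ \asymp\ \Big(\theta^{4/3}\sum_{v_i\ge\theta}v_i^{2/3}+\theta^{1/2}\sum_{v_i<\theta}v_i^{3/2}\Big)^{-1/2}}$$
where $\theta>0$ is the unique solution of
$$\sum_{v_i\ge\theta}\tfrac12\theta^{1/3}v_i^{2/3}+\sum_{v_i<\theta}\Big(v_i-\tfrac12\theta^{-1/2}v_i^{3/2}\Big)=\alpha.\tag{1}$$

**Theorem 2 (confidence and privacy).** For all $q,\alpha,\delta,\varepsilon$ as above:

- **(a)** $n^*_\varepsilon(q,\alpha,\delta)\asymp\Psi_\varepsilon(L)$.
- **(b)** $n^*(q,\alpha,\delta)+L\asymp\Psi_1(L)$. If $\alpha\le0.99$, then $n^*(q,\alpha,\delta)\asymp\Psi_1(L)$.

All upper and lower bounds are at the same $\alpha$. The only regime not determined up to constants is that of non-private testing with $\alpha\to1$, $\delta\to0$ and $n^*=o(L)$.

**A separating example.** Take $q=(\frac12,\frac1{2k},\dots,\frac1{2k})$ and $\alpha=\frac12$. Section 6 shows that
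$$n^*(q,\tfrac12,\delta)\asymp k^{2/5}L^{3/5}\qquad(L\le k).$$
For every fixed $c$, the functionals of [VV] and [BCG] are either $O(1)$ or $\Omega(\sqrt k)$ on this instance. So no choice of constants makes either of them tight.

### 1.3 Method and credit

Canonne, Kamath, McMillan, Smith and Ullman [CKMSU] studied private tests between two known distributions. They clamp each sample's log-likelihood ratio at scale $\varepsilon$, as in Huber's robust test [Hub], and decide by a logistic rule. Their matching lower bound splits the difference between the hypotheses in two. One part is paid for by a coupling, at price $\varepsilon$ per changed sample, and the other by an information distance.

We apply this idea to the count of each symbol. Our test gives each symbol a signal-to-variance weight, clamps the weight at $\varepsilon$, and decides by the logistic rule. Our lower bound pays for each symbol by the cheaper of transport and relative entropy. Clamping also matters without privacy. For rare symbols with $t$ near $1$, clamping at $1$ replaces the chi-square-type quantity $\lambda^2/(1-t)^2$ by $\lambda^2/(1-t)$. This produces the exponent $3/2$.

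Several other ingredients have precedents:

- Our hinge statistic is a variant of the empirical total variation statistic of [DGPP].
- Choosing weights through an extremal problem follows Ingster and Suslina [IS].
- Random-sign priors come from [Pan, VV], and a sparse prior on small probabilities appears in [CC].
- Coupling lower bounds for private testing were introduced in [ASZ].

## 2. Preliminaries

Let $\rho=\sum_iv_i=\min\{1,\,2(1-q_1)+2\alpha\}$, so that $\alpha<\rho\le1$.

Some finite set carries all but $\alpha/2$ of the mass of $v$. Every $t\in\mathcal T$ has $t_i\ge\alpha/2$ for some $i$ in that set, so $F_\varepsilon(n)>0$. Inspecting the four terms of the cost gives
$$K F_\varepsilon(n)\le F_\varepsilon(Kn)\le K^2F_\varepsilon(n)\qquad(K\ge1).\tag{2}$$
Hence $F_\varepsilon$ is a continuous increasing bijection of $(0,\infty)$, and $\Psi_\varepsilon$ is well defined. Taking $t_i\equiv\alpha/\rho$ gives
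$$F_\varepsilon(n)\le\varepsilon\alpha n,\qquad\text{so}\qquad\Psi_\varepsilon(L)\ge L/(\varepsilon\alpha).\tag{3}$$

We write $\mathbb E_x$ for expectation over $N\sim\mathrm{Poi}(x)$, with independent coordinates when $x$ is a vector. For $f$ of at most linear growth, and $\Delta f(N)=f(N+1)-f(N)$,
$$\frac{d}{dx}\mathbb E_xf=\mathbb E_x\Delta f=\mathbb E_x\big[f(N)(N/x-1)\big].\tag{4}$$
Given $n$, set $\lambda_i=nv_i$. To each $\lambda>0$ we associate
$$s=\max(1,\sqrt\lambda),\qquad\sigma^2=\lambda^2/s^2=\min(\lambda,\lambda^2).$$

## 3. The upper bound

**Proposition 3.** There is an $\varepsilon$-DP tester with $O(\Psi_\varepsilon(L))$ samples.

### 3.1 One Poisson count

For $\lambda>0$, let $j=\lfloor\lambda\rfloor$ and $b=\Pr[\mathrm{Poi}(\lambda)>j]$. Define
$$\varphi_\lambda(N)=(N-j-1)_+-bN.$$

**Lemma 4.** There are universal constants $0<c_0\le1\le C_0$ with the following property. Let $x\ge0$, $y=x-\lambda$ and $g=y^2/(s+|y|)$. Then:

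1. $\mathbb E_x\varphi_\lambda-\mathbb E_\lambda\varphi_\lambda\ge c_0g$.
2. If $|a|\le1$, $|z|\le\frac12$ and $\psi(N)=\varphi_\lambda(N)-aN$, then
$$\ln\mathbb E_xe^{z(\psi-\mathbb E_x\psi)}\le C_0z^2\big(\sigma^2+g+a^2\lambda+|ay|\big).$$

*Proof.* (1) Let $h(x)=\mathbb E_x\varphi_\lambda$. By (4), $h'(\lambda)=0$ and $h''(x)=\Pr_x[N=j]\ge0$. We claim that $h''(x)\gtrsim1/s$ whenever $|y|\le s/2$.

If $\lambda<1$, then $h''(x)=e^{-x}\ge e^{-3/2}$. If $\lambda\ge1$, then $j$ is a mode of $\mathrm{Poi}(\lambda)$. By Chebyshev's inequality, mass $3/4$ lies on at most $5s$ integers, so $h''(\lambda)\ge3/(20s)$. Since $\ln(1+u)\ge u-u^2$ for $|u|\le\frac12$,
$$\ln\frac{h''(x)}{h''(\lambda)}=-y+j\ln\Big(1+\frac y\lambda\Big)\ge-\frac{|y|}\lambda-\frac{y^2}\lambda\ge-\frac34.$$
This proves the claim. Integrating twice gives $h(x)-h(\lambda)\gtrsim\min(y^2/s,|y|)\ge g$ for all $x\ge0$.

(2) We have $|\Delta\psi|\le2$. Let $N'$ be an independent copy of $N$. By Jensen's inequality and symmetry,
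$$\mathbb E_xe^{z(\psi-\mathbb E_x\psi)}\le\mathbb E\cosh\big(2z(N-N')\big)=e^{2x(\cosh 2z-1)}\le e^{8z^2x}.$$
If $\lambda\ge1$, this suffices because $x\le\lambda+s+2g\le2\sigma^2+2g$. If $\lambda<1$ and $x\ge2$, it suffices because $x\le4g$.

Finally let $\lambda<1$ and $x<2$. Then $\psi(0)=0$, $|\psi(1)|\le\lambda+|a|$ and $|\psi(N)|\le2N$. Using $e^u\le1+u+u^2e^{|u|}$ and $\ln(1+u)\le u$,
$$\ln\mathbb E_xe^{z(\psi-\mathbb E_x\psi)}\le z^2\,\mathbb E_x[\psi^2e^N]\lesssim z^2\big(\lambda^2x+a^2x+x^2\big).$$
Here $\lambda^2x\le2\sigma^2$, $a^2x\le a^2\lambda+|ay|$, and $x^2\le2\lambda^2+2y^2\le2\sigma^2+6g$. ∎

### 3.2 The clamped weights

Fix $n>0$. For $r\in[0,\lambda_i]$ define
$$D_i(r)=s_i\Big(1-\frac r{\lambda_i}\Big)+r,\qquad G_i(r)=\frac{r^2}{D_i(r)},\qquad H_i(r)=\max_{0\le w\le\varepsilon}\big(2wG_i(r)-w^2\sigma_i^2\big).$$
The function $D_i$ is positive and affine, so $G_i(r)=\max_u(2ur-u^2D_i(r))$ is convex. Therefore $H_i$ is convex. It is continuously differentiable, with $H_i'=2\min(\varepsilon,G_i/\sigma_i^2)\,G_i'$, and $0\le H_i\le2\lambda_i$.

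Let $\mu$ minimize $\sum_iH_i(r_i)$ over
$$\mathcal R=\Big\{r:\ 0\le r_i\le\lambda_i,\ \sum_ir_i\ge n\alpha\Big\}.$$
A minimizer exists: since $\sum_i\lambda_i<\infty$, the set $\mathcal R$ is compact and the objective is continuous in the product topology. Put
$$w_i=\min\Big\{\varepsilon,\frac{G_i(\mu_i)}{\sigma_i^2}\Big\},\qquad u_i=\frac{\mu_i}{D_i(\mu_i)}\in[0,1],\qquad W=\sum_iw_iG_i(\mu_i).$$
The tangent to $G_i$ at $\mu_i$ is $\ell_i(r)=2u_ir-u_i^2D_i(r)$.

**Lemma 5.**

1. $W\ge F_\varepsilon(n)/4$.
2. $\sum_iw_i\ell_i(r_i)\ge W$ for every $r\in\mathcal R$.
3. $\sum_iw_i^2(\sigma_i^2+u_i^2\lambda_i)\le4W$.

*Proof.* We drop the index $i$ where possible and write $G=G(\mu)$.

(1) With $t=\mu/\lambda$ we have $G\ge\frac12\min\{\lambda^2t^2/(s(1-t)),\ \lambda t\}$. Hence $\varepsilon G\ge\frac12\mathrm{cost}_\varepsilon(\lambda,t)$. Since $s^2\ge\lambda$, also
$$\frac{G^2}{\sigma^2}\ge\frac14\min\Big\{\frac{\lambda^2t^4}{(1-t)^2},\ s^2t^2\Big\}\ge\frac14\mathrm{cost}_\varepsilon(\lambda,t).$$
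So $wG\ge\frac14\mathrm{cost}_\varepsilon(\lambda,t)$. Sum over $i$, noting that $(\mu_i/\lambda_i)_i\in\mathcal T$.

(2) For $\eta\in(0,1]$, the quotients $[H_i(\mu_i+\eta(r_i-\mu_i))-H_i(\mu_i)]/\eta$ have a nonnegative sum, by optimality of $\mu$. By convexity they are at most $2\lambda_i$, and as $\eta\downarrow0$ they decrease to $2w_i(\ell_i(r_i)-G_i(\mu_i))$. Apply monotone convergence.

(3) We claim that $u^2\lambda\le\sigma^2+2G$. If $\lambda\ge1$, this follows from $u\le1$. If $\lambda<1$ and $\mu\le\lambda/2$, then $D(\mu)\ge\frac12$, so $u\le\lambda$ and $u^2\lambda\le\sigma^2$. If $\mu>\lambda/2$, then $u^2\lambda\le2u\mu=2G$. Now use $w^2\sigma^2\le wG$ and $w\le1$. ∎

### 3.3 The tester

Take two disjoint blocks of $\lceil3n\rceil$ samples. Draw independent $M,M'\sim\mathrm{Poi}(n)$, and accept if either exceeds the block size. This has probability at most $2e^{-n}$, so we analyze the error as if the blocks were infinite and add $2e^{-n}$ at the end.

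Let $N_i$ be the number of occurrences of $i$ among the first $M$ samples of the first block. There is one exception. If $v_1<q_1$, call coordinate $1$ *reflected*. In that case, let $N_1$ be the number of symbols *other than* $1$ among the first $M'$ samples of the second block, plus an independent $\mathrm{Poi}(2\alpha n)$ variable.

The $N_i$ are independent Poisson variables. Their means are $x_i=\lambda_i+y_i$, where $y_i=n(p_i-q_i)$ at ordinary coordinates and $y_1=n(q_1-p_1)$ at a reflected one.

Set $\gamma=c_0/72$ and $\kappa=\gamma/(16C_0)$. Put $a_i=4\gamma u_i$ at ordinary coordinates and $a_1=-4\gamma u_1$ at a reflected one. Define
$$\psi_i(N)=\varphi_{\lambda_i}(N)-a_iN,\qquad Z=\sum_iw_i\big(\psi_i(N_i)-\mathbb E_{\lambda_i}\psi_i\big),\qquad S=\kappa\Big(Z-\frac{\gamma W}2\Big).$$
The tester **rejects with probability $e^S/(1+e^S)$**. Since $|\psi_i(N)|\le2N$, the series for $Z$ converges absolutely and its exponential moments factor over $i$.

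**Privacy.** Fix the auxiliary Poisson variables. Replacing a sample changes at most two counts, each by one. So $S$ changes by at most $4\kappa\varepsilon\le\varepsilon$. The logarithms of both output probabilities are $1$-Lipschitz in $S$, so the tester is $\varepsilon$-DP.

**The case $p=q$.** Here every $y_i=0$. Lemmas 4(2) and 5(3) give
$$\ln\mathbb Ee^{\kappa Z}\le4C_0\kappa^2W=\kappa\gamma W/4.$$
The rejection probability is therefore at most $\mathbb Ee^S\le e^{-\kappa\gamma W/4}$.

**The case $\mathrm{TV}(p,q)\ge\alpha$.** Put $r_i=\min\{\lambda_i,\ n(q_i-p_i)_+\}$. The cap can only take effect at a reflected coordinate, where $\lambda_1\ge2\alpha n$. Hence $r\in\mathcal R$.

Fix a coordinate and let $z=\kappa w$. Since $C_0z\le c_0/2\le\frac12$, Lemma 4 gives
$$-\ln\mathbb E_xe^{-z(\psi-\mathbb E_\lambda\psi)}\ \ge\ z\Big[\frac{c_0g}2-ay-\frac{|ay|}2\Big]-C_0z^2(\sigma^2+u^2\lambda).\tag{5}$$
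We show that the bracket is at least $\gamma\ell(r)$.

- If $p_i<q_i$, then $-ay=|ay|$. The bracket is at least $|ay|/2\ge2\gamma ur\ge\gamma\ell(r)$.
- If $p_i\ge q_i$, then $r=0$ and the bracket equals $36\gamma(g-u|y|/6)$. For $\beta\in[0,1]$ we have $g\ge2\beta|y|-\beta^2(s+|y|)\ge\beta|y|-\beta^2s$. Taking $\beta=u/6$ shows that the bracket is at least $-\gamma u^2s=\gamma\ell(0)$.

Summing (5) and applying Lemma 5(2) and 5(3) gives $-\ln\mathbb Ee^{-\kappa Z}\ge\frac34\kappa\gamma W$. The acceptance probability is therefore at most $\mathbb Ee^{-S}\le e^{-\kappa\gamma W/4}$.

By Lemma 5(1), both errors are at most $e^{-\kappa\gamma F_\varepsilon(n)/16}+2e^{-n}$. Take $n=C\Psi_\varepsilon(L)$. By (2) and (3), $n\ge F_\varepsilon(n)\ge CL$, so a large universal $C$ makes both errors at most $\delta$. This proves Proposition 3. ∎

## 4. The lower bound

We treat two cases together. In the *private case* the tester is $\varepsilon$-DP. In the *non-private case* the tester is arbitrary and we set $\varepsilon=1$.

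**Proposition 6.** If $L\ge400$ and a tester with $m$ samples exists, then $\Psi_\varepsilon(L)\lesssim m+L/(\varepsilon\alpha)$.

Set
$$n=8\Big(m+\frac L{\varepsilon\alpha}\Big),\qquad\nu=n\rho=\sum_i\lambda_i,\qquad q'=v/\rho.$$
By (2), it suffices to prove $F_\varepsilon(n)\ge\zeta L$ for a small universal $\zeta\in(0,1)$. Suppose instead that some $t\in\mathcal T$ satisfies
$$B:=\sum_iB_i<\zeta L,\qquad\text{where }B_i=\mathrm{cost}_\varepsilon(\lambda_i,t_i).$$
The cost is continuous in $t_i$ and $\rho>\alpha$. After increasing one $t_i$ slightly if necessary, we may therefore assume
$$\sum_i\lambda_it_i>n\alpha.\tag{6}$$
Implicit constants below do not depend on $\zeta$.

### 4.1 The tester as a function of counts

For a nonnegative summable vector $x$, write $|x|=\sum_ix_i$. Call $x$ *far* if
$$|x|\ge\nu/2\qquad\text{and}\qquad\sum_i\big(\lambda_i-\nu x_i/|x|\big)_+>n\alpha.$$

**Lemma 7.** There is a function $A$ from finitely supported count vectors to $[0,1]$ such that $\mathbb E_\lambda(1-A)\le2\delta$, and $\mathbb E_xA\le2\delta$ for every far $x$. In the private case, changing one count by one changes each of $A$ and $1-A$ by a factor of at most $e^\varepsilon$.

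*Proof.* View the count vector $N$ as a multiset. Mark each of the tester's $m$ input slots *live* independently with probability $\rho$, and let $J$ be the number of live slots. Fill the other slots with symbol $1$. If $|N|<J$, pad $N$ with copies of $1$ up to size $J$. Fill the live slots by uniform draws from the multiset, without replacement. Let $A(N)$ be the probability that the tester accepts this input.

Let $N\sim\mathrm{Poi}(x)$ with $|x|\ge\nu/2$. The input can be coupled to agree, unless $J>|N|$, with an i.i.d. sample from
$$p=\rho\,x/|x|+(1-\rho)e_1,$$
where $e_j$ denotes the $j$th unit vector. The exceptional probability is at most
$$\mathbb E2^J\,\mathbb E2^{-|N|}\le e^{m\rho-\nu/4}\le e^{-\nu/8}\le\delta.$$
If $x=\lambda$, then $p=q$. In general $n\,\mathrm{TV}(p,q)=\sum_i(\lambda_i-\nu x_i/|x|)_+$. This gives both error bounds.

For privacy, fix the live slots and compare $N$ with $N+e_j$. If $|N|<J$, the padded multisets differ by at most one replacement. Otherwise draw from $N+e_j$, and if the extra item is drawn, replace it by a uniformly random undrawn item. The result is a uniform draw from $N$. In both cases the two inputs can be coupled to differ in at most one slot. ∎

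Put $f_0=\ln(1-A+\delta)$ and $f_1=\ln(A+\delta)$. These functions are bounded, are at most $\ln2$, and satisfy
$$f_0+f_1\ge\ln\delta.\tag{7}$$
In the private case they are $\varepsilon$-Lipschitz in the $\ell_1$ norm.

Let $\mathcal W$ denote the $1$-Wasserstein distance between laws on the integers. Define
$$d(R,P)=\begin{cases}\min\{\mathrm{KL}(R\|P),\ \varepsilon\,\mathcal W(R,P)\}&\text{in the private case,}\\ \mathrm{KL}(R\|P)&\text{in the non-private case.}\end{cases}$$

**Lemma 8.**

1. If $R=\bigotimes R_i$ and $P=\bigotimes P_i$ have summable means and $f\in\{f_0,f_1\}$, then
$$\mathbb E_Rf\le\ln\mathbb E_Pe^f+\sum_id(R_i,P_i).$$
2. For every $x$, $j$ and $\beta\ge0$, we have $\mathbb E_xe^{f_1}\le e^{\varepsilon\beta}\,\mathbb E_{x+\beta e_j}e^{f_1}$.

*Proof.* (1) Obtain $R'$ from $R$ by replacing $R_i$ with $P_i$ wherever $d(R_i,P_i)<\mathrm{KL}(R_i\|P_i)$. Coupling these coordinates optimally bounds $\mathbb E_Rf-\mathbb E_{R'}f$ by their contribution to the sum. The Gibbs variational inequality $\mathbb E_{R'}f\le\ln\mathbb E_Pe^f+\mathrm{KL}(R'\|P)$ accounts for the other coordinates.

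(2) Passing from $x$ to $x+\beta e_j$ adds an independent $\mathrm{Poi}(\beta)$ count. In the non-private case, this count is zero with probability $e^{-\beta}$. In the private case, use the Lipschitz property and $\mathbb Ee^{-\varepsilon\mathrm{Poi}(\beta)}\ge e^{-\varepsilon\beta}$. ∎

### 4.2 The prior and an intermediate law

Let $t_0=1/192$ and $\pi_i=(1-t_i)/4$. We split the coordinates into three classes. For each coordinate we define an independent random intensity $\Lambda_i$ and a law $R_i^\Lambda$ for the count.

- **Class $U$: $t_i\le t_0$.** Let $h_i=48\lambda_it_i\le\lambda_i/4$. Set $\Lambda_i=\lambda_i+\xi_ih_i$ with a uniform sign $\xi_i$, and $R_i^\Lambda=\mathrm{Poi}(\Lambda_i)$.
- **Class $V$: $t_i>t_0$ and $\lambda_i\le\pi_i$.** Set $\Lambda_i=\lambda_i/\pi_i$ with probability $\pi_i$, and $\Lambda_i=0$ otherwise. Set $R_i^\Lambda=\mathrm{Ber}(\Lambda_i)$.
- **Class $O$: all other coordinates.** Set $\Lambda_i=0$, and let $R_i^\Lambda$ be the point mass at $0$.

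Let $R^\Lambda=\bigotimes R_i^\Lambda$ and $\bar R_i=\mathbb ER_i^\Lambda$. By independence, the average of $R^\Lambda$ over $\Lambda$ is $\bar R=\bigotimes\bar R_i$.

If $t_i>t_0$, each of the four terms of the cost is $\gtrsim\varepsilon\min(\lambda_i^2/\pi_i,\lambda_i)$. (For the third term, consider $\lambda_i\le1$ and $\lambda_i>1$ separately.) Hence
$$\varepsilon\sum_{i\in V}\frac{\lambda_i^2}{\pi_i}+\varepsilon\sum_{i\in O}\lambda_i\lesssim B.\tag{8}$$

**Lemma 9.** $\sum_id(\bar R_i,\mathrm{Poi}(\lambda_i))\lesssim B$ and $\mathbb E\sum_id(R_i^\Lambda,\mathrm{Poi}(\Lambda_i))\lesssim B$.

*Proof.* Classes $U$ and $O$ contribute only to the first sum.

*Class $O$.* The relative entropy and the Wasserstein distance both equal $\lambda_i$. Apply (8).

*Class $V$.* For $x\in[0,1]$,
$$\mathrm{KL}(\mathrm{Ber}(x)\|\mathrm{Poi}(x))=x+(1-x)\ln(1-x)\le x^2,$$
$$\mathcal W(\mathrm{Ber}(x),\mathrm{Poi}(x))=2(x-1+e^{-x})\le x^2.$$
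We have $\bar R_i=\mathrm{Ber}(\lambda_i)$ and $\mathbb E\Lambda_i^2=\lambda_i^2/\pi_i$. So the contribution to either sum is at most $\varepsilon\lambda_i^2/\pi_i$. Apply (8).

*Class $U$.* Drop the index. Under $\mathrm{Poi}(\lambda)$, the product of the likelihood ratios of $\mathrm{Poi}(\lambda+a)$ and $\mathrm{Poi}(\lambda+b)$ has mean $e^{ab/\lambda}$. Using $\mathrm{KL}\le\ln(1+\chi^2)$,
$$\mathrm{KL}(\bar R\|\mathrm{Poi}(\lambda))\le\ln\cosh(h^2/\lambda)\le\min\{h^4/\lambda^2,\ h^2/\lambda\}.$$
For a $1$-Lipschitz $f$, put $\bar f(x)=\mathbb E_xf$. By (4) and Cauchy–Schwarz, $|\bar f'|\le1$ and $|\bar f''(x)|\le\min(2,x^{-1/2})$. The last quantity is at most $2/s$ on $[\lambda-h,\lambda+h]$. Kantorovich duality then gives
$$\mathcal W(\bar R,\mathrm{Poi}(\lambda))=\sup_f\Big[\frac{\bar f(\lambda+h)+\bar f(\lambda-h)}2-\bar f(\lambda)\Big]\le\min\{h^2/s,\ h\}.$$
Substituting $h=48\lambda t$ shows that $d(\bar R_i,\mathrm{Poi}(\lambda_i))\le48^4B_i$. In the non-private case this uses only the relative entropy bound, since $\mathrm{cost}_1$ is the minimum of its first two terms. ∎

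### 4.3 Normalizing without losing distance

The vector $\Lambda$ need not have total mass $\nu$, and normalizing it could bring it closer to the null. We cannot afford any loss in $\alpha$. The next lemma avoids the loss by adding a little mass to one coordinate.

Define
$$\beta_0=\sum_{i\in O}\lambda_i+2\Big(\sum_{i\in V}\lambda_i^2/\pi_i\Big)^{1/2}.$$
By (8), $\varepsilon\beta_0\lesssim B+\sqrt B\lesssim\sqrt\zeta\,L$. For small $\zeta$ we therefore have $\beta_0\le L/\varepsilon\le n\alpha/8$.

**Lemma 10.** With probability at least $1/96$, there are $j$ and $\beta\in[0,\beta_0]$ such that $\Lambda+\beta e_j$ is far.

*Proof.* Put
$$\beta=\Big(\sum_{i\notin U}(\lambda_i-\Lambda_i)\Big)_+,\qquad X=\sum_{i\in U}\xi_ih_i,\qquad Y_i=q_i'X-\xi_ih_i\quad(i\in U).$$
Consider the events
$$\text{(a)}\ \sum_{i\notin U,\ \Lambda_i=0}\lambda_i\ge\sum_{i\notin U}\lambda_it_i,\qquad\text{(b)}\ \beta\le\beta_0,\qquad\text{(c)}\ \sum_{i\in U}(Y_i)_+\ge2\sum_{i\in U}\lambda_it_i.$$

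Event (a) says that $\sum_{i\in V,\,\Lambda_i>0}\lambda_i\le\sum_{i\notin U}\lambda_i(1-t_i)$. The mean of the left side is at most a quarter of the right side. By Markov's inequality, (a) fails with probability at most $1/4$. By Chebyshev's inequality, so does (b).

For (c), we first check that $q_i'\le5/6$ for all $i\in U$. If $i\ne1$, then $v_i\le v_1$, so $q_i'\le1/2$. Now suppose $1\in U$, and write $\tau=1-q_1$. Since $t\in\mathcal T$, we have $\alpha\le\tau+t_0(\tau+2\alpha)$, which gives $\alpha\le2\tau$. Thus $\rho\le6\tau$ and $1-q_1'=\tau/\rho\ge1/6$.

By symmetry of $Y_i$, and Jensen's inequality conditional on $\xi_i$,
$$\mathbb E(Y_i)_+=\tfrac12\mathbb E|Y_i|\ge\tfrac12(1-q_i')h_i\ge h_i/12.$$
Let $\bar h=\sum_{i\in U}h_i$. The variable $\sum_{i\in U}(Y_i)_+$ has mean at least $\bar h/12$ and never exceeds $2\bar h$. So it is at least $\bar h/24$ with probability at least $1/48$, and this is event (c). Since (c) is independent of the pair (a), (b), all three hold with probability at least $1/96$.

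Assume they hold. Let $T=|\Lambda|+\beta$ and $z_i=\lambda_i-\nu\Lambda_i/T$. We have $T\ge\nu+X$ and $|X|\le\nu/4$. For $i\in U$,
$$z_i\ge\lambda_i-\frac{\nu\Lambda_i}{\nu+X}=\frac{\nu Y_i}{\nu+X},$$
so $(z_i)_+\ge\frac12(Y_i)_+$. If $\Lambda_i=0$, then $z_i=\lambda_i$. By (a), (c) and (6),
$$\sum_i(z_i)_+\ge\sum_i\lambda_it_i>n\alpha.$$
On the other hand, $\sum_iz_i=\nu\beta/T\le\frac43\beta_0<n\alpha$. Hence $z_j<0$ for some $j$.

The vector $x=\Lambda+\beta e_j$ has $|x|=T\ge3\nu/4$. Because $z_j<0$, we have $(\lambda_i-\nu x_i/T)_+=(z_i)_+$ for every $i$. So $x$ is far. ∎

### 4.4 Proof of Proposition 6

Below, $C$ denotes universal constants. Lemmas 7, 8(1) and 9 give
$$\mathbb E_{\bar R}f_0\le\ln(3\delta)+CB.$$
On the event of Lemma 10, Lemmas 7 and 8(2) give $\ln\mathbb E_{N\sim\mathrm{Poi}(\Lambda)}e^{f_1}\le\ln(3\delta)+\varepsilon\beta_0$. Off that event, the same quantity is at most $\ln2$. Apply Lemma 8(1) to $R^\Lambda$ and $\mathrm{Poi}(\Lambda)$, average over $\Lambda$, and use Lemma 9:
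$$\mathbb E_{\bar R}f_1\le\tfrac1{96}\ln(3\delta)+\varepsilon\beta_0+\ln2+CB.$$
Adding the two bounds and using (7) yields
$$L/96\le2+C\sqrt\zeta\,L.$$
Choose $\zeta$ so small that $C\sqrt\zeta\le1/200$. The last inequality then contradicts $L\ge400$. ∎

### 4.5 Proof of Theorem 2

The upper bounds follow from Proposition 3 and (3).

For the lower bounds we may assume $L\ge400$. Indeed, a majority vote over a constant number of disjoint batches reduces the error from $1/3$ to $e^{-400}$ and preserves privacy, and $\Psi_\varepsilon$ is increasing. It remains to absorb the term $L/(\varepsilon\alpha)$ in Proposition 6. By moving an alternative along the segment towards $q$, we can choose $p$ with $\mathrm{TV}(p,q)$ larger than, and arbitrarily close to, $\alpha$.

*Private case.* Take $\alpha<\mathrm{TV}(p,q)\le2\alpha$, and couple the $m$ samples from $p$ and $q$ optimally, one by one. With probability at least $1/2$, the two inputs differ in at most $4m\alpha$ places. On that event, the acceptance probability on the $q$-input is at most $e^{4\varepsilon m\alpha}$ times that on the $p$-input. Hence $\frac12\le\delta+e^{4\varepsilon m\alpha}\delta$, so $m\gtrsim L/(\varepsilon\alpha)$. This proves (a).

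*Non-private case.* The coupled inputs coincide with probability $(1-\mathrm{TV}(p,q))^m$. Letting $\mathrm{TV}(p,q)\downarrow\alpha$ gives $(1-\alpha)^m\le2\delta$. For $\alpha\le0.99$ this implies $m\gtrsim L/\alpha$. For $\alpha>0.99$ we have $L/\alpha\le2L$. This proves (b). ∎

## 5. Proof of Theorem 1

At $\delta=1/3$ we have $L=\ln3$ and $n^*\ge1$. Theorem 2(b) and (2) give $n^*\asymp\Psi_1(1)$, which is the first assertion.

Now let $\alpha\le\frac12$, so that $\rho\ge2\alpha$. Put $n=\Psi_1(1)$ and
$$\Phi=\inf_{t\in\mathcal T}\sum_i\frac{v_i^2t_i^4}{1-t_i}.$$

**Step 1: $n^2\Phi\asymp1$.** Clearly $n^2\Phi\ge F_1(n)=1$. For the converse, choose $t\in\mathcal T$ whose costs $B_i=\mathrm{cost}_1(\lambda_i,t_i)$ sum to at most $2$. Let
$$E=\{i:\ t_i>\tfrac12\text{ and }B_i=\lambda_it_i^2\}.$$
Then $\sum_{i\in E}\lambda_i\le8$. For $i\notin E$ we have $\lambda_i^2t_i^4/(1-t_i)\le4B_i$. This is because either the left side equals $B_i$, or $t_i\le\frac12$ and $\lambda_it_i^2=B_i\le2$.

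Let $t^\circ$ equal $0$ on $E$ and $t$ elsewhere, so $\sum_iv_it_i^\circ\ge\alpha-8/n$. Define
$$\eta=\min\Big\{\frac12,\frac{16}{n\rho}\Big\},\qquad t_i'=t_i^\circ+\eta(1-t_i^\circ).$$
Then $t'\in\mathcal T$. This is immediate if $t^\circ\in\mathcal T$, and it follows from $\rho\ge2\alpha$ if $\eta=\frac12$. In the remaining case, passing from $t^\circ$ to $t'$ adds at least $\eta(\rho-\alpha)\ge8/n$ to the constraint sum.

Moreover,
$$\frac{(t_i')^4}{1-t_i'}\le16\Big(\frac{(t_i^\circ)^4}{1-t_i^\circ}+\eta^4\Big).$$
Hence $n^2\Phi\le16\,(8+n^2\rho^2\eta^4)\le16\,(8+256)$.

**Step 2: evaluating $\Phi$.** Define
$$Q(t)=\begin{cases}2t^4,&t\le\frac12,\\[2pt] \dfrac1{4(1-t)}-\dfrac38,&t\ge\frac12,\end{cases}\qquad\omega(x)=\begin{cases}\frac12x^{1/3},&x\le1,\\[2pt] 1-\frac12x^{-1/2},&x\ge1.\end{cases}$$
The function $Q$ is convex and continuously differentiable on $[0,1)$. It satisfies $Q(t)\asymp t^4/(1-t)$ and $Q'(\omega(x))=x$.

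Equation (1) reads $\sum_iv_i\,\omega(\theta/v_i)=\alpha$. Its left side increases continuously and strictly from $0$ to $\rho$, so $\theta$ exists and is unique. With $t_i^*=\omega(\theta/v_i)$, convexity gives
$$v_i^2Q(t_i)\ge v_i^2Q(t_i^*)+\theta v_i(t_i-t_i^*).$$
Summing over $i$ shows that $t^*$ minimizes $\sum_iv_i^2Q(t_i)$ on $\mathcal T$.

If $v_i\ge\theta$, then $v_i^2Q(t_i^*)=\frac18\theta^{4/3}v_i^{2/3}$. If $v_i<\theta$, then $v_i^2Q(t_i^*)$ lies between $\frac18\theta^{1/2}v_i^{3/2}$ and $\frac12\theta^{1/2}v_i^{3/2}$. Since $n^*\asymp\Phi^{-1/2}$ by Step 1, the closed form follows. ∎

## 6. Examples

**The separating example.** Let $q=(\frac12,\frac1{2k},\dots,\frac1{2k})$ with $k\ge2$ light symbols, and let $\alpha=\frac12$. Then $v=q$. For $k^{2/5}\le n\le k$, put $g=(n/k)^{1/3}\le1$, so that $ng^2=n^2/(kg)\ge1$. We claim that $F_1(n)\asymp ng^2$.

For the upper bound, take $t_1=g/2$ and $t_i=1-g/2$ on the light symbols. For the lower bound, let $t\in\mathcal T$. If $t_1\ge g/4$, the heavy symbol alone costs $\gtrsim ng^2$. Otherwise the average of $1-t_i$ over the light symbols is at most $g/4$. At least half of them then have $1-t_i\le g/2$, and each of those costs $\gtrsim(n/k)^2/g$. This proves the claim.

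Thus $F_1(n)\asymp n^{5/3}k^{-2/3}$ in this range. By (2) and Theorem 2, $n^*\asymp k^{2/5}L^{3/5}$ for $L\le k$.

In comparison, $\|q^{-\max}_{-c\alpha}\|_{2/3}$ is $\Theta(\sqrt k)$ for fixed $c<1$ and is zero for $c\ge1$. Likewise $K_q(t)\le\frac12+t/(2\sqrt k)$ and $K_q(1)\ge\frac12$. So $K_q^{-1}(1-c\alpha)$ is $\Omega(\sqrt k)$ for fixed $c<1$ and is at most $1$ for $c\ge1$.

**The uniform distribution.** Let $q$ be uniform on $k$ symbols and let $\alpha\le\frac12$. Since $\mathrm{cost}_\varepsilon(\lambda,t)/t$ is nondecreasing in $t$,
$$k\,\mathrm{cost}_\varepsilon(n/k,\alpha/2)\le F_\varepsilon(n)\le k\,\mathrm{cost}_\varepsilon(n/k,\alpha).$$
Theorem 2 therefore gives
$$n_\varepsilon^*\asymp\frac{\sqrt{kL}+L}{\alpha^2}+\frac{\sqrt{kL}}{\alpha\sqrt\varepsilon}+\frac{k^{1/3}L^{2/3}}{\alpha^{4/3}\varepsilon^{2/3}}+\frac L{\alpha\varepsilon}.$$
This recovers the rate of [DGPP] at $\varepsilon=1$ and the rate of [ASZ] at constant $L$.

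## References

- **[ADR]** M. Aliakbarpour, I. Diakonikolas, R. Rubinfeld. Differentially private identity and equivalence testing of discrete distributions. ICML 2018.
- **[ASZ]** J. Acharya, Z. Sun, H. Zhang. Differentially private testing of identity and closeness of discrete distributions. NeurIPS 2018. arXiv:1707.05128.
- **[BCG]** E. Blais, C. Canonne, T. Gur. Distribution testing lower bounds via reductions from communication complexity. *ACM Trans. Comput. Theory* 11(2), 2019.
- **[BW]** S. Balakrishnan, L. Wasserman. Hypothesis testing for densities and high-dimensional multinomials: sharp local minimax rates. *Ann. Statist.* 47(4), 2019.
- **[Can]** C. Canonne. Open problem: tight characterization of instance-optimal identity testing. COLT 2024, PMLR 247:5312–5316.
- **[CC]** J. Chhor, A. Carpentier. Sharp local minimax rates for goodness-of-fit testing in multivariate binomial and Poisson families and in multinomials. arXiv:2012.13766.
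- **[CDK]** B. Cai, C. Daskalakis, G. Kamath. Priv'IT: private and sample efficient identity testing. ICML 2017.
- **[CKMSU]** C. Canonne, G. Kamath, A. McMillan, A. Smith, J. Ullman. The structure of optimal private tests for simple hypotheses. STOC 2019. arXiv:1811.11148.
- **[DGPP]** I. Diakonikolas, T. Gouleakis, J. Peebles, E. Price. Sample-optimal identity testing with high probability. ICALP 2018. arXiv:1708.02728.
- **[Hub]** P. Huber. A robust version of the probability ratio test. *Ann. Math. Statist.* 36(6), 1965.
- **[IS]** Yu. Ingster, I. Suslina. *Nonparametric Goodness-of-Fit Testing Under Gaussian Models.* Springer, 2003.
- **[Pan]** L. Paninski. A coincidence-based test for uniformity given very sparsely sampled discrete data. *IEEE Trans. Inform. Theory* 54(10), 2008.
- **[VV]** G. Valiant, P. Valiant. An automatic inequality prover and instance optimal identity testing. FOCS 2014; *SIAM J. Comput.* 46(1), 2017.
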